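# The domain-wall six-vertex partition function across the ferroelectric transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleher and Liechty found the asymptotics of the domain-wall partition function on the critical line $\Delta=1$, and Bleher and Bothner computed its constant factor. We extend their formula to the whole critical window $\Delta=1+O(1/n)$. More generally, we give explicit asymptotics, including all constants, that are uniform on compact subsets of $\{\Delta>-1\}$. As consequences, we evaluate the previously unknown constant factor in the disordered phase and prove a central limit theorem for the number of $c$-vertices at $\Delta=1$.

## 1. Results

Let $Z_n$ be the partition function of the $n\times n$ six-vertex model with domain wall boundary conditions and weights $a,b,c>0$. By symmetry we assume $a\le b$. Put
$$\Delta=\frac{a^2+b^2-c^2}{2ab},\qquad f_n=\log\frac{Z_n}{b^{n^2}},\qquad N=\frac{na}{c}.$$
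We use two parametrizations.

* **(F)** For $\Delta=\cosh\eta>1$, let $a:b:c=\sinh v:\sinh(v+\eta):\sinh\eta$, with $v,\eta>0$.
* **(D)** For $\Delta=\cos\eta\in(-1,1)$, let $a:b:c=\sin v:\sin(v+\eta):\sin\eta$, with $0<\eta<\pi$ and $0<v\le\gamma$, where
$$\gamma=\frac{\pi-\eta}{2},\qquad \mu=\frac{\pi\eta}{2\gamma},\qquad \phi=\frac{\pi v}{2\gamma},\qquad \kappa=\frac1{12}-\frac{2\gamma^2}{3\pi(\pi-2\gamma)}.$$

### 1.1 Previous results

On the line $\Delta=1$, Bleher and Liechty [1] proved
$$f_n=-\zeta(\tfrac32)\sqrt{N/\pi}+\tfrac14\log N+c_0+O(n^{-1/2}).\tag{1.1}$$
Bleher and Bothner [2] showed that $c_0=0.63494\ldots$ is an absolute constant and expressed it as a double series.

For fixed $|\Delta|<1$, Bleher and Fokin [3] proved
$$f_n=n^2\log\frac{\phi\sin v}{v\sin\phi}+\kappa\log(n\sin\phi)+\log C_0(\gamma)+O(n^{-\epsilon}).\tag{1.2}$$
This form of the constant term is recorded in [2, §1], where the function $C_0$ is listed as unknown. Product formulas determine it at $\gamma=\pi/3,\pi/4,\pi/6$.

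For fixed $\Delta>1$, Bleher and Liechty [4] proved that $f_n+nv$ converges, at rate $e^{-n^{1-\epsilon}}$.

These three formulas have different shapes, and none is uniform near $\Delta=1$. The joint limit $n\to\infty$, $\Delta\to1$ is pointed out as unexplored by Gorin and Liechty [5, §1.3].

### 1.2 New results

Write $u_\pm=\max(\pm u,0)$, and define
$$\ell(y)=\log(1-e^{-|y|}),\qquad L(u)=-\frac1{\sqrt\pi}\int_{\mathbb R}\ell(u+p^2)\,dp,\qquad \mathcal L(u)=L(u)+2\sqrt{\pi u_+}-\frac{4u_-^{3/2}}{3\sqrt\pi}.$$
For $u\ge0$ we have $L(u)=\mathrm{Li}_{3/2}(e^{-u})$. The function $\mathcal L$ is real-analytic on $\mathbb R$ (see §5.1), and near $0$
$$\mathcal L(u)=\sum_{j\ge0}\zeta(\tfrac32-j)\frac{(-u)^j}{j!}.\tag{1.3}$$

Fix a compact set $\mathcal K\subset\{0<a\le b,\ c>0,\ \Delta>-1\}$. All error terms below are uniform on $\mathcal K$ as $n\to\infty$, and $\epsilon>0$ depends only on $\mathcal K$.

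**Theorem 1 (critical window).** *Let $s=2N(\Delta-1)$. Uniformly for $s$ in any bounded set,*
$$f_n=-\sqrt{\frac N\pi}\int_0^1\mathcal L(sy^2)\,dy+\frac14\log N+c_0-\frac1{4\pi}\int_0^s\mathcal L'(u)^2du+\begin{cases}O(n^{-1/2}),&s\ge0,\\ O(n^{-\epsilon}),&s<0,\end{cases}\tag{1.4}$$
*where*
$$c_0=\frac12\log4\pi+\frac1{4\pi}\sum_{k\ge1}\frac1k\Big(\sum_{j=1}^{k-1}\frac1{\sqrt{j(k-j)}}-\pi\Big).$$

The case $s=0$ is (1.1), with its constant and its error term. Our proof does not use the asymptotic results of [1–4].

**Theorem 2 (uniform asymptotics).** *On $\mathcal K\cap\{\Delta>1\}$, with $\sigma=2n\eta\tanh(v/2)$,*
$$f_n=-nv+\sum_{m\ge1}\ell(2\eta m)+\frac1{2\sqrt\pi\,\eta}\int_\sigma^\infty\frac{L(u)}{\sqrt u}du+\frac1{4\pi}\int_\sigma^\infty\Big(\mathcal L'(u)^2-\frac\pi u\Big)du+O(n^{-1/2}).\tag{1.5}$$
*On $\mathcal K\cap\{\Delta<1\}$, with $\tau=2n\mu\tan(\phi/2)$,*
$$\begin{aligned}f_n={}&n^2\log\frac{\phi\sin v}{v\sin\phi}+\kappa\log(n\sin\phi)+\log C_0(\gamma)\\&+\frac1{2\sqrt\pi\,\mu}\int_\tau^\infty\Big(\frac{L(-u)}{\sqrt u}-\frac{\pi^{3/2}}{3u}\Big)du-\frac1{4\pi}\int_\tau^\infty L'(-u)^2du+O(n^{-\epsilon}),\end{aligned}\tag{1.6}$$
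*where*
$$\log C_0(\gamma)=\int_0^\infty\left[\frac14\Big(\coth\frac{\gamma\xi}{\pi}-\coth\frac{\gamma\xi}{\pi-2\gamma}\Big)^2-\frac1{4\sinh^2(\xi/2)}-\kappa e^{-2\xi}\right]\frac{d\xi}\xi.\tag{1.7}$$

In Theorem 2, $\Delta$ may tend to $1$ at any rate. For fixed $\Delta$, the two integrals in (1.6) are $O(n^{-2})$, which gives the following.

**Corollary 3.** *The constant in (1.2) is given by (1.7). In particular, for $x=4\cos^2\gamma\in(0,4)$, the $x$-enumeration of $n\times n$ alternating sign matrices equals*
$$C_0(\gamma)\,n^\kappa x^{-n/2}\Big(\frac{\pi\sin\gamma}{2\gamma}\Big)^{n^2}\big(1+O(n^{-\epsilon})\big).$$

As checks, (1.7) gives $C_0(\pi/4)=1$ and $C_0(\pi/3)=0.7746\ldots$. For $x=1$ and $n=5$ the formula gives $429.1$, and the exact count is $429$.

**Corollary 4.** *Fix weights with $\Delta=1$, and let $N_c$ be the number of $c$-vertices. Then*
$$n^{-5/4}\Big(N_c-\frac{2|\zeta(1/2)|}{3b}\sqrt{\frac{ac}\pi}\;n^{3/2}\Big)$$
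*converges in law to a centered Gaussian of variance $\frac45|\zeta(-\frac12)|\,\frac{c^2}{b^2}\sqrt{\frac a{\pi c}}$.*

**Remark.** For fixed $\Delta>1$, (1.5) gives $e^{f_n+nv}\to\prod_{m\ge1}(1-e^{-2\eta m})$. The limit stated in [4], and quoted in [2], is only the first factor. That value cannot be right. Indeed, $e^{f_n+nv}$ is the product over $k<n$ of the ratios of squared norms of the monic orthogonal polynomials for the weights $e^{-2vl}(1-e^{-2\eta l})$ and $e^{-2vl}$, so it decreases in $n$. For $n=2$ it already tends to $(1-e^{-2\eta})(1-e^{-4\eta})$ as $v\to\infty$.

### 1.3 Method

We write $Z_n$ as a multiplicative statistic of a Meixner or Meixner–Pollaczek ensemble. Comparisons with solvable weights appear in [4, 7, 8]. We then prove a strong Szegő theorem that remains uniform when the edge of the spectrum meets the origin.

The tools are a discrete Levinson argument [10], the Fokas–Its–Kitaev matrix with a Deift–Zhou small-norm estimate [11], and interpolation in the exponent as in [12]. Our contours stay away from the support, so no local parametrices are needed. A thin remaining strip of parameters is handled by convexity.

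## 2. Reduction to classical ensembles

Implied constants depend only on $\mathcal K$, which we may enlarge. We take $n$ large, and $\epsilon>0$ may decrease from line to line. On $\mathcal K$ we have $v\asymp\eta\lesssim1$. In case (D) we also have $\mu\asymp\phi\asymp\eta$ and $\phi\le\pi/2$.

Normalize $a,b,c$ to equal the hyperbolic or trigonometric sines above. The Izergin–Korepin formula, in Zinn-Justin's form [6, 3, 4], states that
$$Z_n=(ab)^{n^2}\det(m_{i+j})_{i,j=0}^{n-1}\Big/\prod_{k<n}k!^2,$$
where $m_j$ are the moments of
$$\text{(F)}\ \ \sum_{l\ge1}2e^{-2vl}(1-e^{-2\eta l})\,\delta_{2l},\qquad\qquad\text{(D)}\ \ e^{(\gamma-v)x}\frac{\sinh(\eta x/2)}{\sinh(\pi x/2)}\,dx.$$

Define the following data.

| | (F) | (D) |
|---|---|---|
| $W$ | $\sum_{l\ge1}le^{-2vl}\delta_l$ | $e^{(\pi-2\phi)x}dx/(2\cosh\pi x)$ |
| $e^{h(x)}$ | $(1-e^{-2\eta x})/(2\eta x)$ | $2\cosh\pi x\,\sinh\mu x/\sinh(\pi+\mu)x$ |
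| $\lambda,\ d$ | $1,\ \ 1/\eta$ | $1/2,\ \ 1$ |
| $A,\ B$ | $1/(2\sinh v),\ \ \coth v$ | $1/(2\sin\phi),\ \ \cot\phi$ |

The measure $W$ has mass $A^{2\lambda}$. Its monic orthogonal polynomials are the Meixner and Meixner–Pollaczek polynomials, respectively [9, §§9.7, 9.10]. They satisfy
$$P_{k+1}=(z-B(k+\lambda))P_k-A^2k(k+2\lambda-1)P_{k-1}.$$

For $0\le\alpha\le1$, let $\mathbb E_\alpha$ be expectation for the $n$-point law proportional to $\prod_{i<j}(x_i-x_j)^2\prod_ie^{\alpha h(x_i)}dW(x_i)$. Rescaling $x$ and applying Heine's formula gives
$$f_n=\log\mathbb E_0e^{\sum h(x_i)}+\begin{cases}\log\big(n!\,(2\eta A)^n\big)&\text{(F)},\\ n^2\log\dfrac{\phi\sin v}{v\sin\phi}&\text{(D)}.\end{cases}\tag{2.1}$$

**In case (D) we assume $\eta\ge n^{-7/8}$ until §6.**

Put
$$X(\vartheta)=B-2A\cos\vartheta,\qquad X_\pm=B\pm2A,\qquad \nu=n+\lambda-\tfrac12,\qquad x_\pm=\nu X_\pm.$$
Then $X_+=1/|X_-|\asymp A\asymp1/\eta$. We write $\langle\cdot\rangle=\frac1\pi\int_0^\pi\cdot\,d\vartheta$.

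For $j=1,2,3$, let $\Omega_j=\{x+iy:|y|<j\delta(d+|x|)\}$. In case (F), intersect this set with $\{x>-j\delta d\}$. Let $\Sigma_j=\partial\Omega_j$, positively oriented. We fix $\delta$ so small that $h$ is analytic in $\Omega_3$, the points $-d$ in (F) and $\pm i,\pm i/\mu$ in (D) lie outside $\Omega_3$, and in $\Omega_3$
$$\begin{aligned}\text{(F)}\quad&|e^h|\asymp\frac d{|z+d|},&&|h|\lesssim\log(2+|z|/d),\\ \text{(D)}\quad&|e^{2h}|\asymp\Big|\frac{z^2+1}{z^2+\mu^{-2}}\Big|,&&|h|\lesssim\log(2+1/\mu)\,e^{-\epsilon\mu|z|}.\end{aligned}\tag{2.2}$$
In case (D) these bounds follow by continuing from each half-line the identity
$$h(x)=\ell(2\mu x)+\ell(4\pi x)-\ell(2\pi x)-\ell(2(\pi+\mu)x).\tag{2.3}$$

## 3. Uniform asymptotics of the reference polynomials

In this section $z\notin\Omega_1$. Then $\operatorname{dist}(z,\operatorname{supp}W)\asymp|z|\gtrsim d$, and $|tX_\pm-z|\asymp t|X_\pm|+|z|$ for $t>0$.

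Define $\theta=\theta(t,z)$ by
$$z=t(B-2A\cosh\theta),\qquad\operatorname{Re}\theta>0,\quad|\operatorname{Im}\theta|<\pi.$$
Set $r=2At\sinh\theta$ and $\omega=\tanh(\theta/2)$. Then
$$r^2=(tX_--z)(tX_+-z),\qquad\omega^2=\frac{tX_--z}{tX_+-z}.$$
Also $\operatorname{Re}\omega>0$, $|\omega|\lesssim1$ and $|\sinh\theta|\asymp|\omega e^\theta|$.

The small parameter is $\hbar(t)=1/(t|\omega|)$. The formula for $\omega^2$ gives $\hbar(t')\lesssim(t/t')^{1/2}\hbar(t)$ for $t'\ge t$, and
$$\text{(F)}\ \ \hbar(t)\lesssim t^{-1}+\big(d/(t|z|)\big)^{1/2},\qquad\text{(D)}\ \ \hbar(t)\lesssim1/(t\eta).$$
Accordingly we define
$$\text{(F)}\ \ \mathcal E=\frac1n+\Big(\frac d{n|z|}\Big)^{1/2},\quad\chi=\frac{|z|}{tX_-+|z|};\qquad\text{(D)}\ \ \mathcal E=n^{-\epsilon},\quad\chi=1.$$

To symmetrize the recurrence, let $\rho_k=k+1$ in (F) and $\rho_k=2\Gamma(\frac k2+1)^2/\Gamma(\frac{k+1}2)^2$ in (D). Then $\rho_k\rho_{k-1}=k(k+2\lambda-1)$. Put
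$$p_k=(-1)^kP_k\Big/\prod_{j<k}A\rho_j,\qquad q_k(z)=\int\frac{p_k(x)\,dW(x)}{x-z}.$$
Both sequences satisfy, for $k\ge1$,
$$y_{k+1}+y_{k-1}=2\frac t{\rho_k}\cosh\theta(t)\,y_k,\qquad t=k+\lambda.\tag{3.1}$$
Here $t/\rho_k=1$ in (F), and $t/\rho_k=1+O(t^{-2})$ in (D).

From now on we rescale $W$ to have mass $A\rho_0$. Then
$$Y=\begin{pmatrix}p_n&q_n\\p_{n-1}&q_{n-1}\end{pmatrix}\ \text{ has }\det Y=1,\qquad p_kq_k=\frac{A\rho_k}{\|P_k\|^2}\int\frac{P_k(x)^2dW(x)}{x-z}.\tag{3.2}$$
Finally, with Pauli matrices $\sigma_1,\sigma_3$, let
$$\Pi=(2\sinh\theta)^{-1/2}\begin{pmatrix}e^{\theta/2}&e^{-\theta/2}\\e^{-\theta/2}&e^{\theta/2}\end{pmatrix}=\omega^{-\sigma_1/2}.$$

**Lemma 5.** *Evaluate $\Pi,\theta,\chi$ at $t=\nu$. Then $Y=\Pi Ue^{G\sigma_3}$, where*
$$U_{11},U_{22}=1+O(\mathcal E),\qquad U_{12},U_{21}=O(\mathcal E\chi e^{-\theta}),\tag{3.3}$$
*and $G$ is analytic with*
$$G'(z)=\int_0^\nu\Big\langle\frac1{z-tX}\Big\rangle dt-\frac{dw}{dz}\big(\psi(\lambda+w)-\log w\big).\tag{3.4}$$
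*Here $\psi=\Gamma'/\Gamma$. In (F), $w=-z$. In (D), $w=\mp iz$ for $\pm\operatorname{Im}z>0$.*

**Proof.** In (D) we may assume $\operatorname{Im}z>0$.

*Step 1: approximate solutions.* Let $S(t)=\int_0^t\theta(t')\,dt'$, $S_k=S(k+\lambda)$ and $\varphi_\pm=(2\sinh\theta)^{-1/2}e^{\pm S}$. From $\theta_t=z/(tr)$ and $r_t/r=O(1/t)$ we get, for $j=1,2$,
$$\partial_t^j\theta=O(\chi|\omega|t^{-j}),\qquad\partial_t^j\log\sinh\theta=O(\chi t^{-j}).$$
In Taylor's formula the terms linear in $\theta_t$ cancel, leaving
$$\varphi_\pm(t+1)+\varphi_\pm(t-1)=\big(2\cosh\theta+O(\chi t^{-2}e^\theta)\big)\varphi_\pm(t).\tag{3.5}$$

Let $T_k$ be the matrix with columns $(\varphi_\pm(t),\varphi_\pm(t-1))^T$, where $t=k+\lambda$. Its entries equal those of $\Pi e^{S\sigma_3}$ at $t-\frac12$, up to factors $1+O(\chi/t)$. Hence
$$T_k=\Pi\left(I+\chi\hbar\begin{pmatrix}O(1)&O(e^{-\theta})\\O(e^{-\theta})&O(1)\end{pmatrix}\right)e^{S\sigma_3}\quad\text{at }t-\tfrac12.\tag{3.6}$$

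*Step 2: exact solutions.* Take $m=\lfloor n/2\rfloor$ in (F) and $m=\lceil\sqrt{n/\eta}\,\rceil$ in (D). Then $\hbar(m)\lesssim\mathcal E$.

In (F), both numbers $\arg(tX_\pm-z)$ lie between $0$ and $\arg(-z)$. Therefore $\operatorname{Re}\theta\gtrsim\operatorname{Re}\omega\gtrsim|\omega|\gtrsim t^{-1/2}$. In (D), taking imaginary parts in the definition of $\theta$ gives $\operatorname{Re}\theta\ge\operatorname{Im}z/|r|\gtrsim1/t$ for $t\ge1/\eta$. Thus $\operatorname{Re}S$ increases to infinity, and
$$|e^{2S_m-2S_{n-1}}|\lesssim e^{-\epsilon\sqrt n}\ \text{ in (F)},\qquad|e^{2S_m-2S_{n-1}}|\lesssim n^{-\epsilon}\ \text{ in (D)}.\tag{3.7}$$

For $k\ge m$, write a solution of (3.1) as $(y_k,y_{k-1})^T=T_ku_k$, with $u_k=(u_k^+,u_k^-)^T$. By (3.5) and (3.6),
$$u_{k+1}-u_k=\beta_k\begin{pmatrix}O(1)&O(e^{-2S_k})\\O(e^{2S_k})&O(1)\end{pmatrix}u_k,\qquad\beta_k=\frac{\chi(k)\hbar(k)}k,$$
and $\sum_{j\ge k}\beta_j\lesssim\chi(k)\hbar(k)$.

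Sum this relation backwards from $u_\infty=(0,1)^T$. Since $\operatorname{Re}S$ increases, the resulting equation is a contraction in the norm $\sup_k(|e^{2S_k}u_k^+|+|u_k^-|)$. It gives a solution $y^-$, analytic in $z$, with
$$u_k^-=1+O(\hbar(k)),\qquad u_k^+=O(\chi(k)\hbar(k)e^{-2S_k}).\tag{3.8}$$
Summing forwards from $u_m=(1,0)^T$, in the norm $\sup_k(|u_k^+|+|e^{-2S_k}u_k^-|)$, gives a solution $y^+$ with
$$u_k^+=1+O(\hbar(m)),\qquad u_k^-=O(\chi(m)\hbar(m)e^{2S_{k-1}}).\tag{3.9}$$

*Step 3: the second column.* Let $\theta_\infty=v$ in (F) and $\theta_\infty=-i\phi$ in (D). Write $1/(x-z)$ as a Laplace integral and use the generating function of the $P_k$ [9]. For $\operatorname{Re}w>0$ this gives
$$q_k=C_ke^{-k\theta_\infty}\int_0^1\frac{u^{\lambda+w-1}(1-u)^k}{(1-e^{-2\theta_\infty}u)^{k+2\lambda}}\,du,\qquad C_k=\mathrm{const}\cdot\frac{(2\lambda)_k}{\prod_{j<k}\rho_j}\sim\mathrm{const}\cdot k^\lambda.$$
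In this step, "const" is nonzero and independent of $k$ and $z$. Fix all parameters and let $k\to\infty$. Substituting $u\to u/k$ and using dominated convergence,
$$q_k\sim\mathrm{const}\cdot\Gamma(\lambda+w)\,e^{-k\theta_\infty}\big(k(1-e^{-2\theta_\infty})\big)^{-w}.$$

On the other hand, $\cosh\theta=\cosh\theta_\infty+(w/t)\sinh\theta_\infty$. Integration by parts gives
$$S(t)=t\theta+w\int_0^t\frac{du}{\sqrt{u^2+2uw\coth\theta_\infty+w^2}}=t\theta_\infty+w+w\log\big(t(1-e^{-2\theta_\infty})\big)-w\log w+o(1).$$
Two solutions that are $O(\varphi_-)$ have Wronskian zero, because $\varphi_-\to0$. Therefore
$$q=\mathcal C\,y^-,\qquad\mathcal C=\mathrm{const}\cdot\Gamma(\lambda+w)e^ww^{-w}.$$
In (F) this extends to all $z\notin\Omega_1$ by analytic continuation.

*Step 4: the first column.* Write $\mathcal Cp=C_+y^++C_-y^-$. Taking the Wronskian with $y^-$ gives $C_+=1+O(\hbar(m))$. Evaluating at $k=m$ and multiplying by $y_m^-$ gives
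$$|C_-|\lesssim|e^{2S_m}|\,\big(1+|p_mq_m\sinh\theta|\big),\qquad\theta=\theta(m+\lambda).$$
In (F), (3.2) yields $|p_mq_m\sinh\theta|\lesssim|r/z|\lesssim n$.

In (D) this quantity is bounded. To see this, use
$$\frac1{p_mq_m}=\frac{q_{m-1}}{q_m}-\frac{p_{m-1}}{p_m},\qquad\frac{q_{m-1}}{q_m}=e^\theta+O(\hbar(m)\sinh\theta),$$
where the second relation follows from (3.8). Interlacing of zeros gives $\operatorname{Im}(p_{m-1}/p_m)>0$. Since $X_-<0<X_+$, the argument of $-r$ lies between $\frac12\arg z$ and $\frac12(\pi+\arg z)$. Hence $-\operatorname{Im}e^\theta\ge-\operatorname{Im}\sinh\theta\gtrsim|\sinh\theta|$, and so $|1/(p_mq_m)|\gtrsim|\sinh\theta|$.

In both cases, (3.7)–(3.9) now show that $\mathcal Cp$ has coefficients
$$u_n^+=1+O(\mathcal E),\qquad u_n^-=O(\mathcal E\chi e^{2S_{n-1}}).$$
In (F) we used here that $\mathcal E\chi\gtrsim n^{-2}$.

Put $G=S(\nu)-\log\mathcal C$. Both $|e^{2S_{n-1}-2S(\nu)}|$ and $|e^{2S(\nu)-2S_n}|$ are comparable to $|e^{-\theta(\nu)}|$. Together with (3.6) and (3.8), this proves (3.3). Formula (3.4) follows from $\theta_z=-1/r=\langle(z-tX)^{-1}\rangle$. ∎

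## 4. A uniform strong Szegő theorem

For a function $g$ on $[y_-,y_+]$, define
$$g_j=\Big\langle g\Big(\frac{y_++y_-}2-\frac{y_+-y_-}2\cos\vartheta\Big)\cos j\vartheta\Big\rangle,\qquad V(g;y_-,y_+)=\frac12\sum_{j\ge1}jg_j^2.$$

**Proposition 6.** *Up to an error $O(n^{-1/2})$ in (F) and $O(n^{-\epsilon})$ in (D),*
$$\log\mathbb E_0e^{\sum h(x_i)}=\int_0^\nu\langle h(tX)\rangle\,dt+\mathcal B(h)+V(h;x_-,x_+),$$
*where*
$$\text{(F)}\ \ \mathcal B(h)=\lim_{M\to\infty}\Big(\sum_{l=1}^Mh(l)-\int_0^{M+1/2}h\Big),\qquad\text{(D)}\ \ \mathcal B(h)=\frac1\pi\int_{\mathbb R}h(x)\big(\log|x|-\operatorname{Re}\psi(\tfrac12+ix)\big)dx.$$

**Proof.** Throughout, $\theta,\omega,\chi,\Pi$ are taken at $t=\nu$, and $J=[x_-,x_+]$.

*Step 1: the Szegő function.* Let $H=h_0+2\sum_{j\ge1}h_je^{-j\theta}$, with coefficients taken on $J$. This function is bounded and analytic off $J$. Its two boundary values on $J$ are complex conjugates with real part $h$. We claim that
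$$|e^{\pm(h-H)}|\lesssim|e^\theta|/\chi\quad\text{on }\Sigma_1.\tag{4.1}$$

The function $\omega$ maps $\overline{\mathbb C}\setminus J$ conformally onto the right half-plane. So the Green function $\mathfrak g$ of this domain satisfies
$$1\le e^{\mathfrak g(z,z_0)}=\left|\frac{\omega(z)+\overline{\omega(z_0)}}{\omega(z)-\omega(z_0)}\right|\le2\,\frac{|x_--z||x_+-z_0|+|x_--z_0||x_+-z|}{(x_+-x_-)|z-z_0|}.\tag{4.2}$$
The bounded harmonic extension of $\log|x-z_0|$ from $J$ is $\log|z-z_0|+\mathfrak g(z,z_0)-\operatorname{Re}\theta$. We combine this with (2.2) and the maximum principle.

In (F) we obtain $\operatorname{Re}(h-H)=\mathfrak g(z,-d)-\operatorname{Re}\theta+O(1)$. By (4.2), $e^{\mathfrak g(z,-d)}\lesssim1/\chi$ on $\Sigma_1$.

In (D), $\operatorname{Re}(h-H)$ is $O(1)$ plus a fixed linear combination of the functions $\mathfrak g(z,z_0)$ with $z_0=\pm i,\pm i/\mu$. These increase when $J$ is replaced by $[0,x_+]$, and then (4.2) shows that they are bounded on $\Sigma_1$. This proves (4.1).

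*Step 2: a jump close to the identity.* Let $Y_\alpha$ be the analogue of $Y$ for the measure $e^{\alpha h}W$, with rows scaled so that $\det Y_\alpha=1$. The Christoffel–Darboux formula gives
$$\mathcal W_\alpha(z):=\mathbb E_\alpha\sum_i\frac1{z-x_i}=(Y_\alpha^{-1}Y_\alpha')_{11}.$$
Put $D=\alpha(h-H)/2$ and
$$\Xi=\Pi e^{D\sigma_3}\Pi^{-1}=\cosh D+\omega^{-\sigma_1}\sigma_3\sinh D.$$
Both $D$ and $\omega$ change sign across $J$, and the singularities of $\Xi$ at $x_\pm$ have order at most $\frac12$. Hence $\Xi$ is analytic in $\Omega_3$. Define
$$R=\begin{cases}Y_\alpha\,e^{\alpha h\sigma_3/2}\,Y^{-1}\Xi^{-1}&\text{in }\Omega_1,\\ Y_\alpha\,e^{(\alpha H/2-G)\sigma_3}\,\Pi^{-1}&\text{outside }\overline{\Omega_1}.\end{cases}$$

Let $Q(z)=\int dW(x)/(x-z)$. The matrix $Y_\alpha$ equals a matrix that is analytic and of polynomial growth in $\Omega_2$, multiplied on the right by $\begin{pmatrix}1&e^{\alpha h}Q\\0&1\end{pmatrix}$. The same holds for $Y$ with $\alpha=0$, and the two triangular factors cancel in $R$. So $R$ is analytic and of polynomial growth in $\Omega_1$.

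For fixed parameters, $R$ is bounded outside $\Omega_1$. Indeed, there $R=Y_\alpha e^{\alpha H\sigma_3/2}Y^{-1}\Pi U\Pi^{-1}$, and $Y_\alpha z^{-n\sigma_3}$ and $Yz^{-n\sigma_3}$ are bounded.

On $\Sigma_1$, Lemma 5 and (4.1) give
$$R_+\Pi=R_-\Pi\,(I+\mathcal V),\qquad\mathcal V=e^{D\sigma_3}U^{-1}e^{-D\sigma_3}-I=O(\mathcal E).\tag{4.3}$$
By the Phragmén–Lindelöf principle, $R$ is then bounded in $\Omega_1$ as well.

*Step 3: a weighted estimate.* The matrix $\Pi$ is not bounded uniformly in $n$, so we use it as a weight. For $\xi,z\notin\Omega_1$, the formula for $\omega^2$ gives
$$\|\Pi(z)^{-1}\Pi(\xi)\|^2=\max_\pm|\omega(\xi)/\omega(z)|^{\pm1}\lesssim\max_\pm|\xi/z|^{\pm1/2}.\tag{4.4}$$
Since the exponent $\frac12$ is less than $1$, the weights $|\omega|^{\pm1}$ satisfy the Muckenhoupt $A_2$ condition on $\Sigma_1$ uniformly.

The contour $\Sigma_1$ is a dilate of a fixed polygonal contour. On such a contour the Cauchy boundary operators $\mathsf C_\pm$ are bounded on weighted $L^2$, with norm controlled by the $A_2$ constant [13]. Diagonalizing $\sigma_1$, we obtain
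$$\|(\mathsf C_-F)\Pi\|_2\lesssim\|F\Pi\|_2\tag{4.5}$$
for matrix functions $F$ on $\Sigma_1$.

Fix $z\in\Sigma_2$, so that $|\xi-z|\asymp|\xi|+|z|$ for $\xi\in\Sigma_1$. Put
$$\mathcal M(\xi)=\Pi(z)^{-1}\frac{R(z)^{-1}R(\xi)-I}{\xi-z},\qquad\Theta(\xi)=\frac{\Pi(z)^{-1}\Pi(\xi)}{\xi-z}.$$
The function $\mathcal M$ is analytic off $\Sigma_1$ and is $O(1/\xi)$ at infinity. It is therefore the Cauchy integral of its jump $F$. By (4.3),
$$F\Pi=(\mathcal M_-\Pi+\Theta)\mathcal V.$$
Since $\|\mathcal V\|_\infty\to0$, (4.5) and (4.4) give $\|\mathcal M_-\Pi+\Theta\|_2\lesssim\|\Theta\|_2\lesssim|z|^{-1/2}$.

Now evaluate the Cauchy integral at $z$ and apply Cauchy–Schwarz:
$$\|\mathcal M(z)\Pi(z)\|^2\lesssim\frac1{|z|}\int_{\Sigma_1}\mathcal E(\xi)^2\max_\pm|\xi/z|^{\pm1/2}\frac{|d\xi|}{(|\xi|+|z|)^2}.$$
In (F) we insert the bound $\mathcal E(\xi)^2\lesssim n^{-2}+n^{-1}(d/|\xi|)^{1/4}$.

At the point $z$ we have $\mathcal M\Pi=\Pi^{-1}R^{-1}R'\Pi$ and $Y_\alpha=R\,\Pi\,e^{(G-\alpha H/2)\sigma_3}$. Moreover $(\Pi^{-1}\Pi')_{11}=0$. Hence, on $\Sigma_2$ and uniformly in $\alpha$,
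$$\mathcal W_\alpha=G'-\frac\alpha2H'+\frac1{|z|}\begin{cases}O\big(n^{-1}+n^{-1/2}(d/|z|)^{1/8}\big)&\text{(F)},\\O(n^{-\epsilon})&\text{(D)}.\end{cases}\tag{4.6}$$

*Step 4: integration.* We use
$$\log\mathbb E_0e^{\sum h(x_i)}=\int_0^1\mathbb E_\alpha\sum_ih(x_i)\,d\alpha,\qquad-\frac12H'(z)=\sum_{j\ge1}jh_j\Big\langle\frac{\cos j\vartheta}{z-\nu X}\Big\rangle.$$
Integrate (4.6) against $h(z)\,dz/2\pi i$ over $\Sigma_2$. The term $-\frac\alpha2H'$ contributes $2\alpha V$, whose integral over $\alpha$ is $V$.

In (D), collapsing the contour onto $\mathbb R$ in (3.4) gives the other two terms of the proposition. By (2.2), the error is $O(n^{-\epsilon}\log^2n)$.

In (F), $h$ grows logarithmically, so we first subtract $n/z=\nu/z-1/(2z)$ from both sides of (4.6). Since $h(0)=0$, the integral of $h(z)\big(\frac1{z-x}-\frac1z\big)\frac{dz}{2\pi i}$ is $h(x)$. We also have
$$\psi(1-z)-\log(-z)+\frac1{2z}=\int_0^\infty\frac{\{x\}-\frac12}{(z-x)^2}\,dx.$$
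This term contributes $\int_0^\infty(\{x\}-\frac12)h'(x)\,dx=\mathcal B(h)$. One integration by parts in $x$ justifies the exchange of integrals.

The error from $|z|\le n^4d$ is $O(n^{-1/2})$, by (4.6) and (2.2). For larger $z$ we use a first-moment bound. Since $-\eta x\le h(x)\le0$ for $x\ge0$, Jensen's inequality gives
$$v\,\mathbb E_\alpha\sum x_i\le\log\mathbb E_0e^{v\sum x_i}+\eta\,\mathbb E_0\sum x_i=(n^2+n)\Big(\log\big(2\cosh\tfrac v2\big)+\tfrac12\eta B\Big).$$
Thus $\mathcal W_\alpha-n/z=O(n^2d/|z|^2)$. The same bound holds for $G'-n/z$ and $H'$ when $|z|\ge n^4d$. This part of the contour therefore contributes $O(n^{-2}\log n)$. ∎

## 5. Evaluation of the terms

### 5.1 The functions $L$ and $\mathcal L$

For $u>-M$ we have
$$\int_{\mathbb R}\log\Big|\frac{u+p^2}{u+M+p^2}\Big|dp=2\pi\big(\sqrt{u_+}-\sqrt{u+M}\big).$$
Together with $\ell(y)=\log|1-e^{-y}|-y_-$, this gives
$$\mathcal L(u)=2\sqrt{\pi(u+M)}-\frac1{\sqrt\pi}\int_{\mathbb R}\log\frac{(1-e^{-y})(y+M)}y\bigg|_{y=u+p^2}dp.$$
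Hence $\mathcal L$ is real-analytic on $\mathbb R$. Formula (1.3) is then the classical expansion of $\mathrm{Li}_{3/2}(e^{-u})$.

Next, $L(-u)=-\pi^{-1/2}\int_{-u}^\infty\ell(y)(y+u)^{-1/2}dy$. The function $\ell$ is even, decays exponentially and has integral $-\pi^2/3$. Expanding the kernel gives, as $u\to+\infty$,
$$L(-u)=\frac{\pi^{3/2}}{3\sqrt u}+O(u^{-5/2}),\qquad L'(-u)=O(u^{-3/2}).\tag{5.1}$$

### 5.2 Removing the right endpoint

In (F), let $g=\ell$ and $y_\pm=2\eta tX_\pm$. In (D), let $g(y)=h(y/2\mu)$ and $y_\pm=2\mu tX_\pm$. In both cases $y_+\asymp y_+-y_-\asymp t$. Also $|g(y)|\lesssim|\ell(\epsilon y)|$, and $|g'(y)|\lesssim e^{-\epsilon y}$ for $y\ge1$.

Let $L_g$ be defined like $L$, with $g$ in place of $\ell$. Replacing $(y_+-y)^{-1/2}$ by $y_+^{-1/2}$ gives
$$g_0=\frac1\pi\int_{y_-}^{y_+}\frac{g(y)\,dy}{\sqrt{(y-y_-)(y_+-y)}}=-\frac{L_g(y_-)}{\sqrt{\pi y_+}}+O(t^{-3/2}).\tag{5.2}$$
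With $u=|y_-|$, the measure $dt/\sqrt{y_+}$ equals $du/(2\eta\sqrt u)$ in (F) and $du/(2\mu\sqrt u)$ in (D).

For $V$, integration by parts gives $jg_j=\frac{y_+-y_-}4\big((g')_{j+1}-(g')_{j-1}\big)$. The differentiated series for $V$ therefore telescopes:
$$\frac{\partial V}{\partial y_\pm}=\pm\frac1{4\pi^2(y_+-y_-)}\left(\int_{y_-}^{y_+}g'(y)\Big(\frac{y-y_-}{y_+-y}\Big)^{\pm1/2}dy\right)^2.$$
For the upper sign, integrate by parts away from $y_+$. Since $\int|g|(y-y_-)^{-1/2}dy\lesssim1$, the integral is $O(y_+^{-1/2})$, and so $\partial V/\partial y_+=O(y_+^{-2})$. Letting $y_+\to\infty$ in both formulas yields
$$V(g;y_-,y_+)=V_\infty(y_-)+O(1/t),\qquad V_\infty'=-\frac1{4\pi}(L_g')^2.\tag{5.3}$$

In (F), $V(\ell;y,2y)\to0$ as $y\to\infty$, so $V_\infty(+\infty)=0$. In (D), the series for $V(g;-y,y)$ becomes a Riemann sum as $y\to\infty$. By scale invariance its limit is
$$V_\infty(-\infty)=\frac1{4\pi^2}\int_0^\infty\xi\,\hat h(\xi)^2d\xi,\qquad\hat h(\xi)=\int h(x)e^{i\xi x}dx.\tag{5.4}$$

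### 5.3 Proof of (1.5)

Split $h(x)=\ell(2\eta x)-\log(2\eta x)$, and use
$$\log X=-\log(1-e^{-2v})-2\sum_{j\ge1}\frac{e^{-jv}}j\cos j\vartheta,\qquad\frac1X=1+2\sum_{j\ge1}e^{-jv}\cos j\vartheta.$$
By Stirling's formula, the first two terms of Proposition 6, applied to $\log(2\eta x)$, give
$$\log\big(n!(2\eta A)^n\big)+nv-\tfrac12\log(1-e^{-2v})+O(1/n).$$
Applied to $\ell(2\eta x)$, they give $\sum_m\ell(2\eta m)-\int_\nu^\infty\langle\ell(2\eta tX)\rangle dt$, because $\langle1/X\rangle=1$. Finally, $h_j=g_j+e^{-jv}/j$ for $j\ge1$, at $t=\nu$.

Inserting all this into (2.1), we obtain
$$f_n=-nv+\sum_m\ell(2\eta m)-\int_\nu^\infty\langle\ell(2\eta tX)\rangle dt+\sum_{j\ge1}e^{-jv}g_j+V(\ell;y_-,y_+)+O(n^{-1/2}).$$

For the moment put $\sigma=2\eta\nu X_-$. By (5.2), the third term equals the third term of (1.5), up to $O(n^{-1/2})$. By (5.3),
$$V(\ell;y_-,y_+)=\frac1{4\pi}\int_\sigma^\infty L'(u)^2du+O(1/n).$$

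The remaining sum is $\frac12\langle\ell(2\eta\nu X)/X\rangle-\frac12g_0$, and $g_0=O(n^{-1/2})$. Apply the replacement used in (5.2) to the function $\ell(y)/y$. Up to $O(n^{-1/2})$, the sum equals
$$\frac{\sqrt\sigma}{2\pi}\int_{\mathbb R}\frac{\ell(\sigma+p^2)}{\sigma+p^2}\,dp=-\sum_{m\ge1}\frac{\operatorname{erfc}\sqrt{m\sigma}}{2m}=\frac1{2\sqrt\pi}\int_\sigma^\infty\frac{L'(u)}{\sqrt u}du.\tag{5.5}$$
Since $\mathcal L'=L'+\sqrt{\pi/u}$ for $u>0$, the last two terms combine into the last integral of (1.5).

Replacing $\nu$ by $n$ in $\sigma$ changes the result by $O(n^{-1/2})$, because $\sqrt\sigma/\eta\asymp\sqrt n$. ∎

### 5.4 Proof of (1.6) for $\eta\ge n^{-7/8}$

The Fourier transform of $\ell(2\mu x)$ is $2\mu\xi^{-2}-\pi\xi^{-1}\coth(\pi\xi/2\mu)$. By (2.3), $\hat h(\xi)=\pi k(\xi)/\xi$, where
$$k(\xi)=\coth\frac{\gamma\xi}\pi-\coth\frac{\gamma\xi}{\pi-2\gamma}-\frac1{\sinh(\xi/2)}.$$
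In particular $\int h=\pi\kappa$.

For fixed parameters, as $T\to\infty$,
$$\int_0^T\langle h(tX)\rangle dt=\frac1\pi\int_{TX_-}^{TX_+}h(x)\operatorname{arccosh}\frac{T\sin\phi+x\cos\phi}{|x|}\,dx=\frac1\pi\int h(x)\log\frac{2T\sin\phi}{|x|}\,dx+o(1).$$
So the first two terms of Proposition 6 equal exactly
$$\kappa\log(2n\sin\phi)-\frac1\pi\int h(x)\operatorname{Re}\psi(\tfrac12+ix)\,dx-\int_n^\infty\Big(\langle h(tX)\rangle-\frac\kappa t\Big)dt.\tag{5.6}$$

We have $\tau/\mu\asymp n\eta\ge n^{1/8}$. Apply (5.1) to the last three terms of (2.3). For $u\ge\tau$ this gives
$$L_g(-u)+\frac{2\sqrt\pi\mu\kappa}{\sqrt u}=L(-u)-\frac{\pi^{3/2}}{3\sqrt u}+O(\mu^3u^{-5/2}),\qquad L_g'(-u)=L'(-u)+O(\mu u^{-3/2}).$$
By (5.2) and (5.3), the last term of (5.6) and the difference $V-V_\infty(-\infty)$ are the two integral terms of (1.6). The error is $O(n^{-1/2}+(n\eta)^{-2})$.

It remains to collect the constant. Use (5.4) and
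$$\operatorname{Re}\psi(\tfrac12+ix)=\int_0^\infty\Big(\frac{e^{-\xi}}\xi-\frac{\cos\xi x}{2\sinh(\xi/2)}\Big)d\xi.$$
The constant is
$$\kappa\log2+\int_0^\infty\Big(\frac{k(\xi)^2}4+\frac{k(\xi)}{2\sinh(\xi/2)}-\kappa e^{-\xi}\Big)\frac{d\xi}\xi.$$
Completing the square and writing $\log2=\int_0^\infty(e^{-\xi}-e^{-2\xi})\,d\xi/\xi$ gives (1.7). ∎

## 6. The critical window

Let $\mathcal F_n$ be the right side of (1.4) without its error term. In this section $s$ is bounded, so $v\asymp\eta\lesssim n^{-1/2}$. Implied constants may depend on the bound for $s$.

### 6.1 The side $\Delta\ge1$

For $\Delta>1$ we have
$$\sigma=s(1+O(\eta^2)),\qquad\sqrt\sigma/\eta=\sqrt N(1+O(\eta^2)),\qquad nv=\sigma/\eta+O(n^{-1/2}).$$
The modular transformation of Dedekind's eta function gives
$$\sum_m\ell(2\eta m)=-\frac{\pi^2}{12\eta}+\frac12\log\frac\pi\eta+O(\eta).$$
Also $\int_0^\infty L(u)u^{-1/2}du=\pi^{5/2}/6$. So the first three terms of (1.5) sum to
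$$\frac12\log\frac\pi\eta-\sqrt{\frac N\pi}\int_0^1\mathcal L(sy^2)\,dy+O(n^{-1/2}).$$

The fourth term equals $\frac14\log\sigma+c_1-\frac1{4\pi}\int_0^\sigma\mathcal L'^2$ for some constant $c_1$. To find $c_1$, let $\sigma\to0$. The left side of (5.5) is $\frac12\log4\sigma+o(1)$, and
$$\int_\sigma^\infty L'(u)^2du=\sum_{k\ge1}\frac{e^{-k\sigma}}k\sum_{j=1}^{k-1}\frac1{\sqrt{j(k-j)}}.$$
The inner sum is $\pi+O(k^{-1/2})$. It follows that $c_1=c_0-\frac12\log\pi$.

This proves (1.4) for $s>0$. The case $s=0$ follows by continuity at fixed $n$, since the error is uniform.

### 6.2 The side $\Delta<1$

Let $\mathcal D_n$ be the right side of (1.6) without its error term. We first show that
$$\mathcal D_n=\mathcal F_n+\mathcal R(\eta)+O(n^{-1/2}\log n),\tag{6.1}$$
where $\mathcal R$ depends only on $\eta$.

Up to factors $1+O(\eta^2)$, we have $|s|=n\eta v=N\eta^2$, $\ n\sin\phi=N\mu$, and $\tau=N\mu^2=|s|(1+2\eta/\pi)$. Taylor expansion gives
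$$n^2\log\frac{\phi\sin v}{v\sin\phi}=\frac{s^2}{3\pi\eta}+\frac{s^2}{2\pi^2}+O(n^{-1/2}).\tag{6.2}$$

Put $\Lambda(\tau)=\int_0^1L(-\tau y^2)\,dy$, and note that $\kappa+\frac\pi{6\mu}=\frac14-\frac\eta{6\pi}$. Up to a function of $\eta$ alone and an error $O(n^{-1/2}\log n)$, the other terms of $\mathcal D_n$ sum to
$$\frac14\log N-\sqrt{\frac N\pi}\,\Lambda(\tau)+\frac1{4\pi}\int_0^{|s|}L'(-u)^2du.$$
Expand $\Lambda$ at $|s|$, using that $\tau^2\Lambda''(\tau)$ is bounded:
$$-\sqrt{\frac N\pi}\,\Lambda(\tau)=-\sqrt{\frac N\pi}\int_0^1\mathcal L(sy^2)\,dy-\frac{s^2}{3\pi\eta}+\frac1{\pi^{3/2}}\int_0^{|s|}\sqrt u\,L'(-u)\,du+O(n^{-1/2}).$$
Since $\mathcal L'(-u)=L'(-u)+2\sqrt{u/\pi}$ for $u>0$, the terms of order one add up to $\frac1{4\pi}\int_0^{|s|}\mathcal L'(-u)^2du$. This proves (6.1).

Next consider the range $0<\eta\le2n^{-7/8}$. Fix $a,b$ and let $c_*=b-a$, so that $0<\log(c/c_*)\lesssim\eta^2$. Since $Z_n$ is a polynomial with nonnegative coefficients, $f_n$ is increasing and convex in $\log c$.

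At $c_*$ we have $f_n=O(\sqrt n)$ by §6.1. At $c_*e^{1/n}$ we have $\mu\le\pi$, so
$$e^{h(x)}=\frac{2\tanh\mu x}{\tanh\mu x+\tanh\pi x}\le1.$$
By (2.1) and (6.2), $f_n\le C\sqrt n$ at that point. Convexity now gives
$$0\le f_n(c)-f_n(c_*)\lesssim n^{3/2}\log(c/c_*)\lesssim n^{-1/4}.$$
Since $|s|\lesssim n^{-3/4}$, we also have $\mathcal F_n(c)-\mathcal F_n(c_*)=O(n^{-1/4})$. Hence
$$f_n=\mathcal F_n+O(n^{-1/4})\qquad\text{for }\eta\le2n^{-7/8}.\tag{6.3}$$

Finally, given a small $\eta$, choose $v=\eta$ and $n=\lceil\eta^{-8/7}\rceil$. Both §5.4 and (6.3) apply to this choice, so (6.1) gives $\mathcal R(\eta)=O(\eta^\epsilon)$. Because $\mathcal R$ depends only on $\eta$, it follows that $\mathcal D_n=\mathcal F_n+O(n^{-\epsilon})$ throughout the window.

Therefore §5.4 implies (1.4) for $\eta\ge n^{-7/8}$, and (6.3) implies both (1.4) and (1.6) for $\eta\le n^{-7/8}$. Theorems 1 and 2 are proved. ∎

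### 6.3 The corollaries

Corollary 3 follows from (1.6) and (5.1). For its second statement, take $v=\gamma$, so that $a=b$ and $x=c^2/b^2$. The $x$-enumeration is then $Z_n/(b^{n^2-n}c^n)$.

For Corollary 4, note that $\log\mathbb Ee^{tN_c}=f_n(a,b,ce^t)-f_n(a,b,c)$. The perturbed weights have $s=-2n(c/b)\sinh t$. Take $t=un^{-5/4}$ with $u\in\mathbb R$ fixed, so that $s=O(n^{-1/4})$. By (1.3) and (1.4),
$$\log\mathbb Ee^{tN_c}=\sqrt{\frac{na}{\pi c}}\Big(\frac{\zeta(1/2)}3s-\frac{\zeta(-1/2)}{10}s^2\Big)+o(1).$$
Both zeta values are negative. The linear term gives the stated centering and the quadratic term gives the stated variance. Convergence of moment generating functions completes the proof. ∎
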